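\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\AA{\mathcal{A}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\ve{\varepsilon}
\def\h{\hbar}
\def\la{\langle}
\def\ra{\rangle}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Total integrals at positive temperature]{Total integrals of Painlev\'e transcendents at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Laplace transform of the total integral for two random versions of Painlev\'e equations, at every strength of the noise. The first is the Gibbs measure of the action of the inhomogeneous second Painlev\'e equation. The second is a diffusion associated with the fourth Painlev\'e equation. It includes the noisy pitchfork and Hopf normal forms swept through the bifurcation, for which the total integral is, up to sign, the work. In both cases the transform is asymptotic to an explicit Gaussian factor times a ratio of Barnes double gamma functions. The proofs rest on positive integral kernels which implement B\"acklund transformations.
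\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the inhomogeneous second Painlev\'e (PII) equation
\begin{equation}\label{PII}
u''(x)=xu(x)+2u^3(x)-\alpha .
\end{equation}
Although its solutions are transcendental, their integrals over the real line can often be written in closed form. For $\alpha=0$ this was shown by Baik, Buckingham, DiFranco and Its \cite{BBDI}. Kokocki \cite{Ko} proved that the real Ablowitz-Segur solutions of \eqref{PII} satisfy
\[
\lim_{x\to+\infty}\int_{-x}^{x}u(y;\alpha,k)\,dy=\frac12\ln\frac{\cos(\pi\alpha)+k}{\cos(\pi\alpha)-k},
\]
and Miller \cite{Mi} treated the increasing tritronqu\'ee solutions. For $\alpha>-1/2$ the Hastings-McLeod solution has no real poles \cite{CKV}. It behaves like $\sqrt{-x/2}$ at $-\infty$ and tends to zero at $+\infty$. Dai, Xu and Zhang \cite[Theorem 1.1]{DXZ} showed that, as $L,M\to+\infty$,
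\begin{equation}\label{DXZ}
\int_{-L}^{M}u\,dx=\frac43r^3+\alpha\ln(rM)+\ln\frac{\sqrt{2\pi}}{\Gamma(\alpha+\frac12)}+o(1),\qquad r:=\sqrt{L/2}.
\end{equation}
All these formulas come from Riemann-Hilbert problems.

Equation \eqref{PII} is the Euler-Lagrange equation of the functional
\[
\int\Big(\frac12u'(x)^2+V_\alpha(x,u(x))\Big)dx,\qquad V_\alpha(x,u):=\frac12\Big(u^2+\frac x2\Big)^2-\alpha u .
\]
This is the Ginzburg-Landau energy of a medium which passes from an ordered to a disordered state, in an external field $\alpha$. It occurs, for instance, in the theory of liquid crystals \cite{CDKSV}. When thermal fluctuations are included, $u$ no longer solves a differential equation and its total integral is a random variable. Our purpose is to show that this variable can still be described exactly.

Fix a temperature $\h>0$. Consider the Brownian bridge on $[-L,M]$ with variance $\h$ per unit length and with $u(-L)=r$, $u(M)=0$. Let $\PP_\alpha$ be the probability measure whose density with respect to this bridge is proportional to $\exp(-\h^{-1}\int_{-L}^MV_\alpha(x,u(x))\,dx)$. We write $\Gamma_2(z)=\Gamma_2(z\,|\,1,\h)$ for the Barnes double gamma function \cite{Ru}. It is meromorphic, has no zeros, has poles at $-m-n\h$ for $m,n\ge0$, and satisfies
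\begin{gather}
\frac{\Gamma_2(z+1)}{\Gamma_2(z)}=\frac{\sqrt{2\pi\h}}{\h^{z/\h}\,\Gamma(z/\h)},\qquad
\frac{\Gamma_2(z+\h)}{\Gamma_2(z)}=\frac{\sqrt{2\pi}}{\Gamma(z)},\label{G-shift}\\
(\ln\Gamma_2)^{(j)}(z)=(-1)^j(j-1)!\sum_{m,n\ge0}(z+m+n\h)^{-j},\qquad j\ge3.\label{G-der}
\end{gather}

\begin{theorem}\label{th-1}
Let $\h>0$, $\alpha>-1/2$ and $s>-\alpha-1/2$. Then, as $L,M\to+\infty$,
\[
\E_\alpha\exp\Big(\frac s\h\int_{-L}^Mu\,dx\Big)\sim
e^{\frac{4sr^3}{3\h}}\,(rM)^{\frac{s(2\alpha+s)}{2\h}}\,(4r^{3/2})^{-s}\,
\frac{\Gamma_2(\alpha+s+\frac12)}{\Gamma_2(\alpha+\frac12)} .
\]
\end{theorem}

For $s=\h$ the right hand side equals
\[
e^{4r^3/3}(rM)^{\alpha+\h/2}(4r^{3/2})^{-\h}\,\sqrt{2\pi}/\Gamma(\alpha+\tfrac12),
\]
which at $\h=0$ is the exponential of \eqref{DXZ}. The bound $\alpha>-1/2$ of the deterministic theory reappears as the first pole of $\Gamma_2$.

Our second result concerns dynamics. Let $X_t\in\R^N$ solve
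\begin{equation}\label{normal}
dX=\tfrac12\big(t-|X|^2\big)X\,dt+\sqrt{\h/2}\,dB .
\end{equation}
For $N=1$ and $N=2$ this is the normal form of a noisy pitchfork and Hopf bifurcation, crossed at constant speed. Indeed, $dX=(\epsilon t-|X|^2)X\,dt+\sigma\,dB$ reduces to \eqref{normal} by scaling, with $\h=2\sigma^2/\epsilon$. The process $Y=|X|^2$ satisfies
\begin{equation}\label{sde}
dY=(a+tY-Y^2)\,dt+\sqrt{2\h Y}\,dB
\end{equation}
with $a=N\h/2$. We allow any $a>0$. For $\h=0$, \eqref{sde} is the Riccati equation of the parabolic cylinder solutions of the fourth Painlev\'e equation. For $\h>0$ its Feynman-Kac equation is, up to scaling and a scalar factor, the quantum fourth Painlev\'e equation of \cite{Na1}.

Equation \eqref{normal} describes a Brownian particle at temperature $\h$ in the potential $\EE_t(|X|^2)$, where $\EE_t(y):=y^2/2-ty$. Hence $-\int Y\,dt$ is the work performed on the particle while its single well is deformed into a symmetry-broken one. We start $Y$ at time $-S$ with a law $\nu_S$ on $[0,\infty)$. We call the family $(\nu_S)_{S\ge1}$ \emph{admissible} if $\sup_S\int e^{\lambda y}\,d\nu_S<\infty$ for every $\lambda>0$. Examples are a fixed starting point and the equilibrium law at time $-S$.

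\begin{theorem}\label{th-2}
Let $a,\h>0$ and let the initial laws be admissible. Then, as $S,T\to+\infty$,
\[
\E\exp\Big(\frac s\h\int_{-S}^TY_t\,dt\Big)\sim
e^{\frac{sT^2}{2\h}}\;T^{\frac{s(a+s-1-\h)}{\h}}\;S^{\frac{as}{\h}}\;\frac{\Gamma_2(a+s)}{\Gamma_2(a)},
\]
locally uniformly in $\Omega_a:=\{s\in\C\ |\ \re s>-a,\ (\im s)^2<\h/2\}$.
\end{theorem}

Thus both problems are governed by one function, with $a$ in the role of $\alpha+1/2$. Taking logarithms and differentiating at $s=0$ gives every cumulant.

\begin{corollary}\label{cor}
The cumulants $\kappa_j$ of $\int_{-S}^TY_t\,dt$ satisfy
\begin{align*}
\kappa_1&=T^2/2+(a-1-\h)\ln T+a\ln S+\h(\ln\Gamma_2)'(a)+o(1),\\
\kappa_2&=2\h\ln T+\h^2(\ln\Gamma_2)''(a)+o(1),\\
\kappa_j&=(-\h)^j(j-1)!\sum_{m,n\ge0}(a+m+n\h)^{-j}+o(1),\qquad j\ge3.
\end{align*}
\end{corollary}

For $a=N\h/2$ and $\h\to0$ only the terms with $m=0$ survive in the last sum, and they give the cumulants of $\ln\chi^2_N$. This agrees with the weak noise description of the bifurcation delay, in which the nonlinearity is neglected until the particle has left the origin; see \cite{JL} and, for pathwise estimates, \cite{BG}. Theorem \ref{th-2} needs no such approximation. The best known diffusions with an exactly computable work distribution have harmonic or logarithmic-harmonic potentials \cite{RDCEM,HLRCM}. We know of no earlier exact result for a quartic potential driven through its critical point.

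The double gamma function is familiar from $\beta$-ensembles. Limits of the above type, called mod-Gaussian, are known for their determinants, where a product formula holds at finite size \cite{DHR}. No such formula is available here. For $\h=2/\beta$ and the single value $\alpha=\frac12+\h$, the evolution equation behind Theorem \ref{th-1} is equivalent to the Bloemendal-Vir\'ag equation for the Tracy-Widom $\beta$ law \cite{BV}. The left tail constant of that law was recently expressed through $\Gamma_2$ by Liu and Zhang \cite{LZ}, by a different method. Theorem \ref{th-1} determines the dependence of the partition function on $\alpha$, but not its absolute normalization. It also does not cover the oscillating Ablowitz-Segur solutions, which do not minimize the energy.

In place of a Riemann-Hilbert problem we use B\"acklund transformations. It is known that for quantum Painlev\'e equations these act by Euler and Laplace transforms \cite{Na2,NY}. We realize them by positive kernels which preserve the probabilistically relevant solutions, and follow their action at both ends of the line. This determines the unknown constants up to a periodic function. For Theorem \ref{th-1} the periodic function is removed by the GHS inequality, in the spirit of the convexity characterization of multiple gamma functions \cite{Vi}. For Theorem \ref{th-2} we use a second, incommensurable period, as in Teschner's argument in Liouville theory \cite{Te}. It is supplied by Nagoya's polynomial solutions \cite{Na1}.\\[5pt]
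{\bf Outline.} Section 2 introduces the transfer operator of the PII energy and its B\"acklund transformation. Section 3 analyzes this operator at both ends of the line. Sections 4 and 5 do the same for the diffusion \eqref{sde}. The two theorems are proved in Section 6.\\[5pt]
{\bf Notation and terminology.} The relation $A\sim B$ means $A/B\to1$, and $A\asymp B$ means that $A/B$ lies between two positive constants. The letters $c,C$ denote positive constants which may change from line to line. The bracket $\la\cdot,\cdot\ra$ is the scalar product of the real space $L^2(\R)$, or the pairing of a measure with a function. We put $(g\otimes\ell)w:=\la\ell,w\ra g$. Throughout, $r=\sqrt{L/2}$.

\section{Transfer operator for the PII equation}

For $x<x'$ let $U_\alpha(x,x')$ be the operator on $L^2(\R)$ with the kernel
\[
U_\alpha(x,x';u,v):=\frac{e^{-(u-v)^2/(2\h(x'-x))}}{\sqrt{2\pi\h(x'-x)}}\;
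\E\exp\Big(-\frac1\h\int_x^{x'}V_\alpha(\xi,\beta(\xi))\,d\xi\Big),
\]
where $\beta$ is the Brownian bridge from $u$ to $v$ with variance $\h$ per unit length. The potential is a confining polynomial, so the following properties are standard. The kernel is strictly positive. The operator and its adjoint are compact and map $L^2(\R)$ into the Schwartz class. Moreover $U_\alpha(x,x')U_\alpha(x',x'')=U_\alpha(x,x'')$ and
\[
\h\partial_xU_\alpha=H_\alpha(x)U_\alpha,\quad \h\partial_{x'}U_\alpha=-U_\alpha H_\alpha(x'),\quad
H_\alpha(x):=-\frac{\h^2}2\partial_u^2+V_\alpha(x,u).
\]
If we put $Z_{L,M}(\alpha):=U_\alpha(-L,M;r,0)$, then
\begin{equation}\label{ratio}
\E_\alpha\exp\Big(\frac s\h\int_{-L}^Mu\,dx\Big)=\frac{Z_{L,M}(\alpha+s)}{Z_{L,M}(\alpha)}.
\end{equation}
For $\alpha>-1/2$ define $\mu:=(\alpha+\frac12)/\h>0$ and $W(x,u):=u^3/3+xu/2$. Let $K_x$ be the operator with the symmetric kernel
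\[
K_x(u,v):=(u+v)_+^{\mu-1}\,e^{-(W(x,u)+W(x,v))/\h}.
\]
The next lemma says that $K_x$ raises $\alpha$ by one.

\begin{lemma}\label{lem-back}
For $x<x'$ we have $K_xU_\alpha(x,x')=U_{\alpha+1}(x,x')K_{x'}$.
\end{lemma}

\begin{proof}
With $w=u+v$ we have
\begin{equation}\label{WW}
W(x,u)+W(x,v)=w\big(w^2/12+(u-v)^2/4+x/2\big).
\end{equation}
So the kernel is dominated by an integrable function of $u+v$, and $K_x$ is bounded on $L^2(\R)$. Taking $w$ as the integration variable shows that $K_x$ preserves the Schwartz class. For any distribution $k(u)$,
\[
H_\alpha\big(e^{-W/\h}k\big)=e^{-W/\h}\Big(-\frac{\h^2}2k''+\h\Big(u^2+\frac x2\Big)k'+(\h-\alpha)uk\Big).
\]
Now let $k(w)=w_+^{\mu-1}$, so that $wk'=(\mu-1)k$ in the sense of distributions. The kernel of $\h\partial_xK_x+K_xH_\alpha-H_{\alpha+1}K_x$ is $e^{-(W(x,u)+W(x,v))/\h}$ times
\[
-\tfrac12(u+v)k+\h(v^2-u^2)k'+(\h-\alpha)vk-(\h-\alpha-1)uk=(v-u)\big(\h\mu-\alpha-\tfrac12\big)k=0 .
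\]
Therefore $U_{\alpha+1}(x,\xi)K_\xi U_\alpha(\xi,x')$ does not depend on $\xi\in[x,x']$.
\end{proof}

We also need the GHS inequality in the following form \cite{EMN}. Consider real spins with density proportional to
\[
\exp\Big(\sum_{i<j}J_{ij}u_iu_j+\sum_ih_iu_i-\sum_iP_i(u_i)\Big),
\]
where $J_{ij},h_i\ge0$ and the $P_i$ are even quartic polynomials with positive leading coefficients. Then all joint third cumulants of the spins are non-positive.

\begin{lemma}\label{lem-ghs}
For $\alpha\ge0$ we have $(\ln Z_{L,M})'''(\alpha)\le0$.
\end{lemma}

\begin{proof}
Replace $\int V_\alpha$ by a Riemann sum. The values of the bridge at the interior nodes then form a system of the above type, since $\alpha$ and the boundary values $r$ and $0$ act as non-negative fields. So the inequality holds for the approximation. By dominated convergence the approximations converge to $Z_{L,M}$ together with their $\alpha$-derivatives.
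\end{proof}

\section{Asymptotic analysis of the transfer operator}

\subsection{An adiabatic lemma}
Consider an equation $\h w'=-B(t)w$ in $L^2(\R)$ whose solutions are Schwartz functions after the initial time. Suppose that there are unit vectors $g_t$, real numbers $E(t)$, a constant $\gamma>0$ and a positive function $\rho$ with $\int^\infty\rho=\infty$, such that for large $t$
\begin{gather}
\la w,(B-E)w\ra\ge\gamma\rho\|w\|^2\quad\text{whenever } w\perp g_t,\label{ad-a}\\
\|(B-E)g_t\|+\|(B^*-E)g_t\|+\h\|\partial_tg_t\|\le\ve(t)\rho,\qquad\ve(t)\to0.\label{ad-b}
\end{gather}
Take $t_0$ so large that these conditions hold on $[t_0,\infty)$ with $\ve\le\gamma/8$. Let $P(t)$ be the evolution from $t_0$ to $t$.

\begin{lemma}\label{lem-ad}
The number $n(t):=\la g_t,P(t)g_{t_0}\ra$ is positive. The vectors $\ell_t:=P(t)^*g_t/n(t)$ satisfy $\|\ell_t\|\le2$ and $\la\ell_t,g_{t_0}\ra=1$, and
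\[
\|P(t)/n(t)-g_t\otimes\ell_t\|\to0,\qquad t\to+\infty .
\]
\end{lemma}

\begin{proof}
After multiplying by a scalar factor and changing time we may assume $E=0$ and $\rho=\h$. For a solution $w$ put $\xi=\la w,g_t\ra$ and $\zeta=\|w-\xi g_t\|$. By \eqref{ad-a} and \eqref{ad-b},
\[
|\xi'|\le\ve(|\xi|+\zeta),\qquad\zeta'\le-\gamma\zeta+\ve|\xi| .
\]
Hence the cone $\zeta\le|\xi|$ is forward invariant. For a non-zero solution in the cone we have $|\xi|'\ge-\gamma|\xi|/4$ and $(\zeta/|\xi|)'\le-\frac34\gamma\,\zeta/|\xi|+\ve$. Applied to $P(t)g_{t_0}$, this gives $n(t)\ge e^{-\gamma(t-t_0)/4}$ and $\|P(t)g_{t_0}/n(t)-g_t\|\to0$.

Now fix $t$ and $w_0$, and put $d=\la\ell_t,w_0\ra$. The solution with the initial value $w_0-dg_{t_0}$ has $\xi(t)=0$. So it cannot be a non-zero element of the cone at any earlier time. Thus $|\xi|\le\zeta$ and $\zeta'\le-7\gamma\zeta/8$ on $[t_0,t]$, while $\zeta(t_0)\le\|w_0\|$. At time $t_0$ we obtain $|d|\le2\|w_0\|$. At time $t$ we obtain
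\[
\|P(t)w_0-dP(t)g_{t_0}\|\le e^{-7\gamma(t-t_0)/8}\|w_0\| .
\]
Division by $n(t)$ finishes the proof.
\end{proof}

\subsection{The regions $x>0$ and $x<0$}
Fix $\alpha>-1/2$ and a large $x_0$. The operator $P_+(M):=U_\alpha(x_0,M)^*$ is the evolution generated by $B=H_\alpha(M)$. We choose
\[
g^+_M(u):=\Big(\frac{\sqrt M}{\pi\h}\Big)^{1/4}e^{-\sqrt Mu^2/(2\h)},\qquad E=\frac{M^2}8+\frac{\h\sqrt M}2,\qquad\rho=\sqrt M .
\]
Then $B-E$ is the sum of the potential $u^4/2-\alpha u\ge-C$ and a harmonic oscillator. The oscillator has ground state $g_M^+$, lowest eigenvalue zero and gap $\h\sqrt M$. This gives \eqref{ad-a}. The left side of \eqref{ad-b} is $O(M^{-1/4})$.

For $x=-L<0$ the potential $V_\alpha=\frac12(u^2-r^2)^2-\alpha u$ has two wells, and for $\alpha\le0$ the right one is not the deeper. We therefore use a weight. Since $\int_{-1}^1(1-\sigma^2)\,d\sigma=4/3>-8\alpha/3$, we can choose $\vartheta\in(0,1)$ and a smooth non-increasing function $\varphi$ such that $\varphi'$ has compact support in $(-1,1)$ and
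\[
\varphi(1)=0,\qquad|\varphi'(\sigma)|\le\vartheta(1-\sigma^2)\ \text{ on }[-1,1],\qquad\varphi(-1)>-8\alpha/3 .
\]
The same $\varphi$ serves for $\alpha+1$. Put $\Phi_L(u):=r^3\varphi(u/r)$. The operator
\[
P_-(L):=e^{-\Phi_L/\h}\,U_\alpha(-L,-x_0)\,e^{\Phi_{x_0}/\h}
\]
is the evolution generated by
\[
B=H_\alpha(-L)-\tfrac12(\Phi_L')^2+\partial_L\Phi_L-\h\big(\Phi_L'\partial_u+\tfrac12\Phi_L''\big).
\]
We choose
\[
g_L^-(u):=\Big(\frac{2r}{\pi\h}\Big)^{1/4}e^{-r(u-r)^2/\h},\qquad E=(\h-\alpha)r,\qquad\rho=r .
\]
The function $g_L^-$ is exponentially small on the support of $\Phi_L$, and
\[
(H_\alpha-E)g^-_L=\big(2r(u-r)^3+\tfrac12(u-r)^4-\alpha(u-r)\big)g^-_L .
\]
Since $dr/dL=1/(4r)$, the left side of \eqref{ad-b} is $O(r^{-1/2})$.

To check \eqref{ad-a}, note that the last term of $B$ is antisymmetric. In the variable $\sigma=u/r$ the symmetric part of $B/r$ is
\begin{gather*}
-\frac{\h^2}{2r^3}\partial_\sigma^2+r^3Q_0+Q_1,\\
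Q_0=\tfrac12\big((1-\sigma^2)^2-\varphi'^2\big),\qquad Q_1=-\alpha\sigma+\tfrac14(3\varphi-\sigma\varphi').
\end{gather*}
Here $Q_0\ge c(1-\sigma^2)^2$ and $Q_0''(\pm1)=4$, while $Q_1$ grows at most linearly. By the harmonic approximation \cite{Si}, the low eigenvalues converge as $r\to\infty$ to the numbers $\h(2n+1)+Q_1(\pm1)$, $n\ge0$. Our choice of $\varphi$ gives $Q_1(-1)>Q_1(1)=-\alpha$. Thus the lowest eigenvalue tends to $\h-\alpha$ and stays separated from the rest of the spectrum. By \eqref{ad-b}, the distance from $g_L^-$ to the corresponding eigenspace tends to zero. This proves \eqref{ad-a}.

\begin{proposition}\label{prop-rank}
There are positive numbers $N_{L,M}(\alpha)$ such that, as $L,M\to+\infty$,
\[
\la f,U_\alpha(-L,M)h\ra=N_{L,M}(\alpha)\Big(\la e^{\Phi_L/\h}f,g_L^-\ra\la h,g_M^+\ra+o(1)\,\|e^{\Phi_L/\h}f\|\,\|h\|\Big)
\]
uniformly in $f,h\in L^2(\R)$.
\end{proposition}

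\begin{proof}
We have $e^{-\Phi_L/\h}U_\alpha(-L,M)=P_-(L)AP_+(M)^*$, where the operator $A:=e^{-\Phi_{x_0}/\h}U_\alpha(-x_0,x_0)$ is compact and has a strictly positive kernel. By Lemma \ref{lem-ad} this product equals
\[
n_-(L)n_+(M)\big(\la\ell_L^-,A\ell_M^+\ra\,g_L^-\otimes g_M^++o(1)\big).
\]
The vectors $\ell^\pm$ are non-negative and bounded, and $\la\ell^\pm,g^\pm_{x_0}\ra=1$. So their weak limit points are non-negative and non-zero. Since $A$ is compact, it follows that $\liminf\la\ell_L^-,A\ell_M^+\ra>0$. We may therefore take $N_{L,M}=n_-n_+\la\ell_L^-,A\ell_M^+\ra$.
\end{proof}

\subsection{A recurrence in $\alpha$}
We now combine Proposition \ref{prop-rank} with the B\"acklund transformation.

\begin{proposition}\label{prop-rec}
For $\alpha>-1/2$, as $L,M\to+\infty$,
\begin{equation}\label{rec}
\frac{Z_{L,M}(\alpha+1)}{Z_{L,M}(\alpha)}\sim
e^{\frac{4r^3}{3\h}}\,\frac{(rM)^{\mu}}{4r^{3/2}}\;\frac{\Gamma_2(\alpha+\frac32)}{\Gamma_2(\alpha+\frac12)} .
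\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We first prove \eqref{rec} with $N_{L,M}$ in place of $Z_{L,M}$. Take a non-zero even function $\eta\ge0$ in $C_c^\infty(\R)$, and put
\[
f(u)=r^{1/4}\eta(r^{1/2}(u-r)),\qquad h(v)=M^{1/8}\eta(M^{1/4}v).
\]
The numbers $\|f\|$, $\|h\|$, $\la f,g^-_L\ra$ and $\la h,g_M^+\ra$ are positive and independent of $L,M$. Also $e^{\Phi_L/\h}f=f$ for large $L$. Lemma \ref{lem-back} gives
\begin{equation}\label{pair}
\la K_{-L}f,U_\alpha(-L,M)h\ra=\la f,U_{\alpha+1}(-L,M)K_Mh\ra .
\end{equation}
By \eqref{WW},
\[
K_Mh(u)=\int_0^\infty w^{\mu-1}e^{-\frac{Mw}{2\h}}\;e^{-\frac w\h\left(\frac{w^2}{12}+\frac{(2u-w)^2}4\right)}h(w-u)\,dw .
\]
The weight $w^{\mu-1}e^{-Mw/(2\h)}$ has mass $\kappa_+:=\Gamma(\mu)(2\h/M)^\mu$ and is concentrated on the scale $1/M$. The function $h$ is even and varies on the larger scale $M^{-1/4}$. By Minkowski's inequality and dominated convergence,
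\begin{equation}\label{Kh}
\|K_Mh/\kappa_+-h\|\to0 .
\end{equation}

At the other end $W(-L,u)=-\frac23r^3+D(u)$, where $D(u):=\frac13(u-r)^2(u+2r)$. Hence
\begin{gather*}
K_{-L}f(v)=e^{\frac{4r^3}{3\h}}(2r)^{\mu-1}e^{-D(v)/\h}J(v),\\
J(v):=\int\Big(\frac{u+v}{2r}\Big)_+^{\mu-1}e^{-D(u)/\h}f(u)\,du .
\end{gather*}
If $r^{1/2}(v-r)$ is bounded, then
\[
e^{-D(v)/\h}\sim\Big(\frac{\pi\h}{2r}\Big)^{1/4}g_L^-(v),\qquad J(v)\sim\Big(\frac{\pi\h}{2r}\Big)^{1/4}\la f,g_L^-\ra .
\]
The function $J$ vanishes for $v<-r-Cr^{-1/2}$. It is at most $Cr^C$ for $v<0$, and at most $Cr^{-1/4}(1+|v-r|/r)^\mu$ for $v\ge0$. Since $\Phi_L\le\vartheta D$ on $[-r,\infty)$, we have $D-\Phi_L\ge cr(v-r)^2$ on the support of $J$ for large $L$. Dominated convergence in the variable $r^{1/2}(v-r)$ now gives
\begin{equation}\label{Kf}
\big\|e^{\Phi_L/\h}K_{-L}f/\kappa_--\la f,g_L^-\ra g_L^-\big\|\to0,\qquad
\kappa_-:=e^{\frac{4r^3}{3\h}}(2r)^{\mu-1}\sqrt{\frac{\pi\h}{2r}} .
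\end{equation}
Apply Proposition \ref{prop-rank} to both sides of \eqref{pair}, and use \eqref{Kh} and \eqref{Kf}. The result is $N_{L,M}(\alpha+1)/N_{L,M}(\alpha)\sim\kappa_-/\kappa_+$. By \eqref{G-shift}, $\kappa_-/\kappa_+$ is the right side of \eqref{rec}.

\emph{Step 2.} Put $L'=L-1/(4r)$ and $M'=M-M^{-1/2}$. Then
\begin{gather*}
Z_{L,M}(\alpha)=\la\tilde f,U_\alpha(-L',M')\tilde h\ra,\\
\tilde f(v):=U_\alpha(-L,-L';r,v),\qquad\tilde h(v):=U_\alpha(M',M;v,0).
\end{gather*}
On $[-L,-L']$ we have $V_\alpha\ge-Cr$, and on $[M',M]$ we have $V_\alpha-x^2/8\ge-C$. By Brownian scaling and dominated convergence, for every $y\in\R$,
\begin{align*}
r^{-1/2}\tilde f(r+r^{-1/2}y)&\to e^{\alpha/(4\h)}m_-(y),\\
M^{-1/4}e^{(M^3-M'^3)/(24\h)}\,\tilde h(M^{-1/4}y)&\to m_+(y).
\end{align*}
Here $m_\pm>0$ are heat kernels of harmonic oscillators and do not depend on $\alpha$. The left sides are bounded by $Ce^{-2y^2/\h}$ and $Ce^{-y^2/(2\h)}$, respectively. Moreover $\Phi_{L'}(v)\le r(v-r)^2$. So both limits hold in $L^2(dy)$, the first one even with the weight $e^{\Phi_{L'}/\h}$. Proposition \ref{prop-rank} yields
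\[
Z_{L,M}(\alpha)\sim c_{L,M}\,e^{\alpha/(4\h)}N_{L',M'}(\alpha),
\]
and the same holds for $\alpha+1$ with the same $c_{L,M}$. Finally $\frac43(L'/2)^{3/2}=\frac43r^3-\frac14+o(1)$. Hence Step 1, applied to $L'$ and $M'$, gives \eqref{rec}.
\end{proof}

\section{Auxiliary identities for the diffusion}

Equation \eqref{sde} has a unique non-negative global strong solution, and two solutions driven by the same Brownian motion do not cross \cite[Chapter IX]{RY}. Its generator is
\[
\LL^a_t:=\h y\partial_y^2+(a+ty-y^2)\partial_y .
\]
For $\lambda>0$ and $t\le t_1$ we have $\LL_t^ae^{\lambda y}\le C-e^{\lambda y}$, with $C$ depending only on $a,\h,\lambda,t_1$. So for admissible initial laws
\begin{equation}\label{mom}
\sup_{S\ge1}\ \sup_{-S\le t\le t_1}\E e^{\lambda Y_t}<\infty .
\end{equation}
By Jensen's inequality, the integral of $Y$ over a fixed bounded interval then has exponential moments of all orders, bounded uniformly in $S$.

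For $k\in\C$ define measures $p_t$ on $[0,\infty)$ by
\[
\la p_t,f\ra:=\E\Big[\exp\Big(k\int_{-S}^tY_\tau\,d\tau\Big)f(Y_t)\Big].
\]
We call $p_t$ the \emph{$(a,k)$-flow} of the initial law. By linearity the initial law may be any finite positive measure with all exponential moments. The total variation of the $(a,k)$-flow is dominated by the $(a,\re k)$-flow. It\^o's formula and \eqref{mom} give
\begin{equation}\label{ito}
\frac d{dt}\la p_t,f\ra=\la p_t,\AA f\ra,\qquad\AA:=\partial_t+\LL_t^a+ky,
\end{equation}
for smooth $f(t,y)$ which, together with its derivatives, grows at most exponentially in $y$.

Put $m_t^b(y):=y^{b/\h-1}e^{-\EE_t(y)/\h}$. The following lemma plays the role of Lemma \ref{lem-back}. It combines the Laplace duality of logistic diffusions \cite{HW,Fo} with the Crooks relation \cite{Cr}.

\begin{lemma}\label{lem-dual}
Let $a,b>0$, let $p_t$ be an $(a,-b/\h)$-flow, and put $\psi(t,y):=\int e^{-yz/\h}p_t(dz)$. Then $m_t^b(y)\psi(t,y)\,dy$ is the $(b,(1-a)/\h)$-flow of its value at $t=-S$.
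\end{lemma}

\begin{proof}
Applying $\LL_t^a-bz/\h$ in the variable $z$ multiplies $e^{-yz/\h}$ by
\[
(zy^2+z^2y-tzy-ay-bz)/\h .
\]
This expression is symmetric under $(z,a)\leftrightarrow(y,b)$. So \eqref{ito} gives $\partial_t\psi=(\LL_t^b-ay/\h)\psi$. Let $\PP^\downarrow_y$ be the law of the diffusion with generator $\LL^b_\tau$ which starts from $y$ at time $t$ and runs backward to time $-S$. Since $\psi$ is smooth and bounded, the Feynman-Kac formula gives
\[
\psi(t,y)=\E_y^\downarrow\big[e^{-\frac a\h\int Y}\psi(-S,Y_{-S})\big],
\]
where the integral is over $[-S,t]$. Let $\PP_z^\uparrow$ be the law of the forward diffusion with the same generator. We claim that, as measures on paths,
\begin{equation}\label{crooks}
m_t^b(y)\,dy\;\PP_y^\downarrow=e^{\frac1\h\int Y}\,m_{-S}^b(z)\,dz\;\PP_z^\uparrow .
\end{equation}
To see this, compare both laws with the diffusion generated by $\h y\partial_y^2+b\partial_y$, which is reversible for $y^{b/\h-1}dy$. By the formulas of Girsanov and It\^o, the densities of $\PP^\uparrow$ and $\PP^\downarrow$ with respect to it are
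\[
\exp\Big(\mp\frac1{2\h}\Big(\EE_t(Y_t)-\EE_{-S}(Y_{-S})+\int Y\Big)-\int\Theta(\tau,Y_\tau)\,d\tau\Big),
\]
with the upper and lower sign respectively, and with the same polynomial $\Theta$. This proves \eqref{crooks}, and the lemma follows.
\end{proof}

The next lemma is a case of a theorem of Nagoya \cite{Na1}. We include the short proof, which uses Aomoto's integration by parts (see \cite{FW}). For an integer $n\ge1$ consider the measure
\[
d\varpi_t:=\prod_{i=1}^n\lambda_i^{a-1}e^{-t\lambda_i-\lambda_i^2/2}\prod_{i<j}|\lambda_i-\lambda_j|^{2\h}\,d\lambda\qquad\text{on }(0,\infty)^n .
\]

\begin{lemma}\label{lem-pol}
The function $\Pi(t,y):=e^{-nt^2/2}\int\prod_{i}(y+\lambda_i)\,d\varpi_t$ satisfies $(\partial_t+\LL_t^a+ny)\Pi=0$.
\end{lemma}

\begin{proof}
Put $I_j=\int\lambda_1\cdots\lambda_j\,d\varpi_t$. Integrate the $\lambda_1$-derivative of $\lambda_1\cdots\lambda_j$ times the density of $\varpi_t$, and symmetrize the terms containing $(\lambda_1-\lambda_i)^{-1}$. Those with $i\le j$ vanish, and each one with $i>j$ contributes $\h I_{j-1}$. Hence
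\[
\int\lambda_1^2\lambda_2\cdots\lambda_j\,d\varpi_t=(a+\h(n-j))I_{j-1}-tI_j ,
\]
and therefore
\[
I_j'-jtI_j+j(a+\h(n-j))I_{j-1}+(n-j)I_{j+1}=0 .
\]
Since $\Pi=e^{-nt^2/2}\sum_j\binom njI_jy^{n-j}$, the coefficient of $y^{n-j}$ in $(\partial_t+\LL_t^a+ny)\Pi$ is $e^{-nt^2/2}\binom nj$ times the left side of this identity.
\end{proof}

\section{Asymptotic analysis of the diffusion}

In this section $p_t$ is the $(a,k)$-flow of an admissible family, and $\hat p_t:=S^{-ak}p_t$. We write $\hat p_t^{\,k}$ when $k$ has to be specified. All constants are independent of $S$. For $\nu_S=\delta_0$ they are also locally bounded in $(a,\h,k)$, within the stated ranges of the parameters.

\subsection{The region $t<0$}

\begin{lemma}\label{lem-left}
Fix $t\ge1$ and put $A_S:=\int_{-S}^tY_\tau\,d\tau-a\ln S$. Then $\sup_S\E e^{\kappa A_S}<\infty$ for every real $\kappa$. As $S\to+\infty$, the pair $(A_S,Y_t)$ converges in law to a limit which does not depend on the admissible family.
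\end{lemma}

\begin{proof}
Let $1\le S\le S'$, and let $Y'$ start at time $-S'$ from an admissible law. It\^o's formula for $\ln(Y'_\tau-\tau)$ gives
\begin{align*}
\Delta&:=\int_{-S'}^{-S}Y'_\tau\,d\tau-a\ln\frac{S'}S\\
&\phantom{:}=\ln\Big(1+\frac{Y'_{-S'}}{S'}\Big)-\ln\Big(1+\frac{Y'_{-S}}S\Big)+R+\mathcal N .
\end{align*}
Here $\mathcal N$ is the final value of a continuous martingale with quadratic variation $[\mathcal N]$, and
\[
|R|+[\mathcal N]\le C\int_{-S'}^{-S}Y'_\tau\,\tau^{-2}\,d\tau .
\]
The measure $\tau^{-2}d\tau$ has mass at most $1/S$ on this interval. By Jensen's inequality and \eqref{mom}, every exponential moment of the last integral is at most $1+C/S$. The same is true of the two logarithms. Also $\E e^{\lambda\mathcal N}\le(\E e^{2\lambda^2[\mathcal N]})^{1/2}$. H\"older's inequality therefore gives
\[
\E e^{\kappa\Delta}\le1+C_\kappa/S,\qquad\kappa\in\R .
\]
Taking $S=1$ and using \eqref{mom} on $[-1,t]$ proves the first assertion. Taking $\kappa=\pm1$ gives $\E\Delta^2\le C/S$.

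Now let $Y$ start at time $-S$ from any admissible law, and drive $Y$ and $Y'$ by the same Brownian motion. They do not cross, and the difference of their drifts is $(\tau-Y-Y')(Y-Y')$. Hence $\E|Y_\tau-Y'_\tau|\le Ce^{(\tau^2-S^2)/2}$ for $\tau\ge-S$. Under this coupling the pairs $(A_S,Y_t)$ and $(A_{S'},Y'_t)$ differ by $O(S^{-1/2})$ in $L^1$.
\end{proof}

Consequently, for fixed $t$ and bounded continuous $f$, the quantity $\la\hat p_t,f\ra$ converges as $S\to+\infty$, locally uniformly in $k\in\C$. For $f=1$ and $\nu_S=\delta_0$ the proof gives a rate which is locally uniform in $(a,\h,k)$. For real $k$ the Cauchy-Schwarz inequality also gives
\begin{equation}\label{init}
\la\hat p_1,e^{\lambda y}\ra\asymp1\qquad\text{for each }\lambda\in\R .
\end{equation}

\subsection{The region $t>0$}

The following lemma shows that the weighted process follows the stable branch $y=t$.

\begin{lemma}\label{lem-conc}
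Let $k>-a/\h$ be real. Then $ct^{-C}\le e^{-kt^2/2}\la\hat p_t,1\ra\le Ct^C$ for large $t$, and for every $n\ge0$
\[
\big\la\hat p_t,(1+y)^n\mathbf 1_{\{|y-t|>\sqrt t\}}\big\ra\le C_nt^{-n}\la\hat p_t,1\ra .
\]
\end{lemma}

\begin{proof}
For $\kappa>-a/\h$ put
\[
F_\kappa(\xi):={}_1F_1\Big(-\kappa;\frac a\h;-\frac\xi\h\Big)=e^{-\xi/\h}\,{}_1F_1\Big(\kappa+\frac a\h;\frac a\h;\frac\xi\h\Big).
\]
This function is positive on $[0,\infty)$ and solves $\h\xi F''+(a+\xi)F'=\kappa F$. By the standard asymptotics of Kummer's function, $F_\kappa\asymp(1+\xi)^\kappa$ and $\xi F_\kappa'/F_\kappa=\kappa+O(1/(1+\xi))$. For $t\ge1$ put $f_\kappa(t,y):=t^{-\kappa}F_\kappa(ty)$. Then, uniformly in $y\ge0$,
\begin{gather}
f_\kappa\asymp(y+1/t)^\kappa,\qquad|y\partial_yf_\kappa|\le Cf_\kappa,\notag\\
\AA f_\kappa=\big(\kappa t+(k-\kappa)y+O(1/t)\big)f_\kappa .\label{Af}
\end{gather}
With $\kappa=k$, the relations \eqref{ito}, \eqref{init} and \eqref{Af} give
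\begin{equation}\label{crude}
ct^{-C}\le e^{-kt^2/2}\la\hat p_t,f_k\ra\le Ct^C .
\end{equation}
Next choose $\kappa\in(-a/\h,k)$, and put $\Lambda_-=f_\kappa e^{t-y}$ and $\Lambda_+=f_ke^{y-t}$. By \eqref{Af},
\begin{align*}
\AA\Lambda_-&\le\big(kt-(k-\kappa+y)(t-y)+\h y+C\big)\Lambda_-,\\
\AA\Lambda_+&\le\big(kt-y(y-t)+\h y+C\big)\Lambda_+ .
\end{align*}
For a large constant $R$, the first bracket is at most $kt-1$ when $t-y\ge R$. The second is at most $kt-1$ when $y-t\ge R$. On the complementary sets we use the exponential factor in $\Lambda_\pm$ and the bound $f_\kappa\le Ct^{k-\kappa}f_k$. Altogether
\[
\AA\Lambda_\pm\le(kt-1)\Lambda_\pm+Ct^Cf_k .
\]
Together with \eqref{init} and \eqref{crude}, this yields $\la\hat p_t,\Lambda_\pm\ra\le Ct^Ce^{kt^2/2}$.

On the set $|y-t|>\sqrt t$, the quotient $(1+y)^n(1+f_k)/(\Lambda_++\Lambda_-)$ decays faster than any power of $t$. On the complementary set $f_k\asymp t^k$ for large $t$. Both assertions now follow from \eqref{crude}.
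\end{proof}

\begin{proposition}\label{prop-lim}
For $s\in\Omega_a$ and $k=s/\h$ the limit
\begin{equation}\label{defC}
\mathcal C(a,s):=\lim_{S,T\to+\infty}e^{-kT^2/2}\,T^{-k(a+s-1-\h)}\la\hat p_T,1\ra
\end{equation}
exists locally uniformly in $s$ and does not depend on the admissible family. It is holomorphic in $s$, continuous in $(a,\h,s)$, and positive for real $s$.
\end{proposition}

\begin{proof}
Take a smooth function $\chi\ge0$ supported in $[\frac14,2]$ and equal to one on $[\frac12,\frac32]$. Put $f=y^k\chi(y/t)$ and $\omega(k):=k(a+\h k-\h)$. For $|y-t|\le\sqrt t$ and large $t$,
\[
\AA f=(kt+\omega/y)f=\big(kt+\omega/t+O(t^{-3/2})\big)f,\qquad f=t^k\big(1+O(t^{-1/2})\big).
\]
Elsewhere $f$ and $\AA f$ are polynomially bounded. By \eqref{ito} and Lemma \ref{lem-conc},
\begin{align}
\frac d{dt}\la\hat p_t,f\ra&=\Big(kt+\frac\omega t\Big)\la\hat p_t,f\ra+O(t^{\re k-3/2})\la\hat p_t^{\,\re k},1\ra,\label{ode}\\
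\la\hat p_t,f\ra&=t^k\la\hat p_t,1\ra+O(t^{\re k-1/2})\la\hat p_t^{\,\re k},1\ra .\label{ode2}
\end{align}
Put $G(t):=e^{-kt^2/2}t^{-\omega}\la\hat p_t,f\ra$. For real $k$ we get $(\ln G)'=O(t^{-3/2})$, and so
\begin{equation}\label{size}
\la\hat p_t,1\ra\asymp e^{kt^2/2}\,t^{\omega(k)-k}.
\end{equation}
For complex $k$ we have $\omega(\re k)-\re\omega(k)=(\im s)^2/\h=:\delta$, and $\delta<1/2$ in $\Omega_a$. Inserting \eqref{size} into \eqref{ode} gives $G'=O(t^{\delta-3/2})$. By \eqref{ode2}, the expression in \eqref{defC} differs from $G(T)$ by $O(T^{\delta-1/2})$.

So this expression converges as $T\to+\infty$, uniformly in $S$. For fixed $T$ it converges as $S\to+\infty$, by Lemma \ref{lem-left}. Hence the joint limit exists and is independent of the initial laws. For $\nu_S=\delta_0$ the convergence is locally uniform in $(a,\h,s)$. For finite $S$ and $T$ the expression is entire in $s$. It is continuous in $(a,\h,s)$ by \eqref{mom} and the continuous dependence of the law of $Y$ on the coefficients. Positivity follows from \eqref{size}.
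\end{proof}

\subsection{Three properties of the limit}
Define
\[
\mathcal F(a,s):=\mathcal C(a,s)\,\Gamma_2(a)/\Gamma_2(a+s).
\]
Theorem \ref{th-2} is the statement that $\mathcal F=1$. In the three proofs below, $p_t$ is the flow of $\delta_0$.

\begin{proposition}\label{prop-n}
For all $a>0$ and all integers $n\ge1$ we have $\mathcal F(a,n\h)=1$.
\end{proposition}

\begin{proof}
Let $k=n$. By Lemma \ref{lem-pol} and \eqref{ito}, $\la p_T,\Pi(T,\cdot)\ra=\Pi(-S,0)$. Put $\mathcal G:=\prod_{j=1}^n\Gamma(1+j\h)/\Gamma(1+\h)$. The Mehta and Laguerre forms of Selberg's integral \cite{FW} read
\begin{align*}
\int_{\R^n}\prod_ie^{-\lambda_i^2/2}\prod_{i<j}|\lambda_i-\lambda_j|^{2\h}d\lambda&=(2\pi)^{n/2}\mathcal G,\\
\int_{(0,\infty)^n}\prod_i\lambda_i^{a-1}e^{-\lambda_i}\prod_{i<j}|\lambda_i-\lambda_j|^{2\h}d\lambda&=\mathcal G\prod_{j=0}^{n-1}\Gamma(a+j\h).
\end{align*}
Shifting the $\lambda_i$ by $S$ gives $\Pi(-S,0)\sim S^{na}(2\pi)^{n/2}\mathcal G$. Scaling them by $1/T$ and using Lemma \ref{lem-conc} gives
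\[
\la p_T,\Pi(T,\cdot)\ra\sim e^{-nT^2/2}\,T^{n-na-\h n(n-1)}\,\mathcal G\prod_{j=0}^{n-1}\Gamma(a+j\h)\;\la p_T,1\ra .
\]
Hence $\mathcal C(a,n\h)=\prod_{j=0}^{n-1}\sqrt{2\pi}/\Gamma(a+j\h)$. By \eqref{G-shift} this is $\Gamma_2(a+n\h)/\Gamma_2(a)$.
\end{proof}

\begin{proposition}\label{prop-shift}
For $a>1$ and $s>-a$ we have $\mathcal F(a,s)=\mathcal F(a-1,s+1)$.
\end{proposition}

\begin{proof}
Both sides are analytic in $s$, so we may assume $s=-b$ with $0<b<a$. Apply Lemma \ref{lem-dual} to $p_t$, and then once more to the resulting $(b,-(a-1)/\h)$-flow. We obtain an $(a-1,(1-b)/\h)$-flow $\tilde p_t$. Its total mass is $\la p_t,\Xi_t\ra$, where
\[
\Xi_t(v):=\int_0^\infty\!\!\int_0^\infty z^{\frac{a-1}\h-1}y^{\frac b\h-1}\,e^{-(\EE_t(y+z)+yv)/\h}\,dy\,dz .
\]
At the initial time this mass is
\[
\Xi_{-S}(0)\sim\Gamma\Big(\frac{a-1}\h\Big)\Gamma\Big(\frac b\h\Big)\Big(\frac\h S\Big)^{(a-1+b)/\h}.
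\]
The density of $\tilde p_{-S}$ is at most $\Gamma(b/\h)(\h/S)^{b/\h}m^{a-1}_{-S}$. Therefore the normalized measures $\tilde p_{-S}/\Xi_{-S}(0)$ form an admissible family.

At time $T$ we have $\Xi_T(v)\le CT^Ce^{T^2/(2\h)}$ for all $v\ge0$. For $|v-T|\le\sqrt T$, Laplace's method in the variables $y$ and $y+z$ gives, uniformly in $v$,
\[
\Xi_T(v)\sim\sqrt{2\pi\h}\;e^{T^2/(2\h)}\,T^{\frac{a-1}\h-1}\,\Gamma\Big(\frac b\h\Big)\Big(\frac\h T\Big)^{b/\h}.
\]
By Lemma \ref{lem-conc}, $\la\tilde p_T,1\ra\sim\Xi_T(T)\la p_T,1\ra$. Now apply Proposition \ref{prop-lim} to both flows. The exponentials and the powers of $S$ and $T$ cancel, and there remains
\[
\h^{(a-1)/\h}\,\Gamma\Big(\frac{a-1}\h\Big)\,\mathcal C(a-1,1-b)=\sqrt{2\pi\h}\;\mathcal C(a,-b).
\]
In view of \eqref{G-shift} this is the assertion.
\end{proof}

\begin{proposition}\label{prop-an}
For fixed $b>0$ the function $a\mapsto\mathcal F(a,-b)$ is real analytic on $(b,\infty)$.
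\end{proposition}

\begin{proof}
Duality moves $a$ into the exponential weight, where it may be complex. For $\re a>b$, let $q_t^a$ be $S^{ab/\h}$ times the $(b,(1-a)/\h)$-flow of $m^b_{-S}(y)\,dy$. Put $\beta=b/\h$. The initial measure has mass asymptotic to $\Gamma(\beta)(\h/S)^\beta$, and it is admissible after normalization. By Lemma \ref{lem-left}, for fixed $t$ and bounded continuous $f$, the entire function $a\mapsto\la q_t^a,f\ra$ converges locally uniformly as $S\to+\infty$. Moreover $|q^a_t|\le q_t^{\re a}$.

For real $a>b$, let $p_t$ be the $(a,-\beta)$-flow. Lemma \ref{lem-dual} gives
\[
e^{\EE_t(y)/\h}q_t^a(dy)=y^{\beta-1}\Big(\int e^{-yz/\h}\hat p_t(dz)\Big)dy .
\]
By Lemma \ref{lem-conc}, for every $j\ge0$ and uniformly in $S$,
\begin{equation}\label{qmom}
\int_0^2y^je^{\EE_t(y)/\h}q_t^a(dy)\sim\Gamma(\beta+j)\Big(\frac\h t\Big)^{\beta+j}\la\hat p_t,1\ra,\qquad t\to+\infty .
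\end{equation}
The part of this integral over $[1,2]$ is $O(t^{-n})\la\hat p_t,1\ra$ for every $n$. With $\theta:=(b+\h-a)/\h$, the estimate \eqref{size} reads $t^{-\beta}\la\hat p_t,1\ra\asymp e^{-\beta t^2/2}t^{b\theta}$. These estimates are locally uniform in $a$.

Let $a$ be complex again. A direct computation gives
\begin{multline*}
e^{-\EE_t/\h}\Big(\partial_t+\LL_t^b+\frac{1-a}\h y\Big)\big(e^{\EE_t/\h}\phi\big)\\
=\partial_t\phi+\h y\phi''+(b-ty+y^2)\phi'+(\theta y-\beta t)\phi .
\end{multline*}
Take $\phi=(1+\theta y/t)\chi(y)$, where $\chi$ is smooth, equal to one on $[0,1]$, and zero on $[2,\infty)$. On $[0,1]$ the right side equals
\[
(-\beta t+b\theta/t)\phi+O(y/t^2+y^2/t),
\]
and on $[1,2]$ it is $O(t)$. Put
\[
J(t,a):=e^{\beta t^2/2}\,t^{-b\theta}\,\la q_t^a,e^{\EE_t/\h}\phi\ra .
\]
By \eqref{ito} and the above estimates for $\re a$, we get $\partial_tJ=O(t^{-3})$, uniformly in $S$ and locally uniformly in $a$. So $J$ converges, as $S,t\to+\infty$, to a holomorphic function on $\re a>b$. For real $a$, \eqref{qmom} shows that the limit is $\Gamma(\beta)\h^\beta\,\mathcal C(a,-b)$.
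\end{proof}

\section{Proof of Theorems \ref{th-1} and \ref{th-2}}

\begin{proof}[Proof of Theorem \ref{th-1}]
For $\alpha>-1/2$ define
\[
\mathcal D(\alpha):=\ln Z_{L,M}(\alpha)-\frac{4r^3\alpha}{3\h}-\frac{\alpha^2}{2\h}\ln(rM)+\alpha\ln(4r^{3/2})-\ln\Gamma_2\big(\alpha+\tfrac12\big).
\]
In view of \eqref{ratio}, we have to show that $\mathcal D(\alpha+s)-\mathcal D(\alpha)\to0$ as $L,M\to+\infty$. Proposition \ref{prop-rec} says that
\begin{equation}\label{per}
\mathcal D(\alpha+1)-\mathcal D(\alpha)\to0\qquad\text{for every }\alpha>-1/2 .
\end{equation}
So we may assume $0<s<1$. By Lemma \ref{lem-ghs} and \eqref{G-der}, for all $L,M$ and $\alpha\ge0$,
\[
\mathcal D'''(\alpha)\le e(\alpha):=2\sum_{m,n\ge0}\big(\alpha+\tfrac12+m+n\h\big)^{-3}.
\]
The function $e$ decreases to zero at infinity.

Fix an integer $j\ge1$ and put $\alpha_j=\alpha+j$. Let $\mathcal P$ be the quadratic polynomial which agrees with $\mathcal D$ at $\alpha_j$, $\alpha_j+1$ and $\alpha_j+2$. By \eqref{per}, $\mathcal P(\alpha_j+y)-\mathcal D(\alpha_j)\to0$ for every $y$. For $0<y<2$ there is $\xi\ge\alpha_j$ such that
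\[
\mathcal D(\alpha_j+y)=\mathcal P(\alpha_j+y)+\tfrac16\mathcal D'''(\xi)\,y(y-1)(y-2).
\]
The product $y(y-1)(y-2)$ belongs to $(0,1)$ for $y=s$, and to $(-1,0)$ for $y=1+s$. Hence
\begin{align*}
\mathcal D(\alpha_j+s)-\mathcal D(\alpha_j)&\le e(\alpha_j)+o(1),\\
\mathcal D(\alpha_j+1+s)-\mathcal D(\alpha_j)&\ge-e(\alpha_j)+o(1).
\end{align*}
By \eqref{per}, both left sides equal $\mathcal D(\alpha+s)-\mathcal D(\alpha)+o(1)$. Therefore
\[
\limsup_{L,M\to+\infty}|\mathcal D(\alpha+s)-\mathcal D(\alpha)|\le e(\alpha+j).
\]
Letting $j\to\infty$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
By Proposition \ref{prop-lim} it is enough to show that $\mathcal F=1$. Let $m,n\ge1$ be integers such that $s:=n\h-m<0$. For $a>m$, Propositions \ref{prop-shift} and \ref{prop-n} give
\[
\mathcal F(a,s)=\mathcal F(a-m,n\h)=1 .
\]
By Proposition \ref{prop-an}, the equality $\mathcal F(a,s)=1$ extends to all $a>-s$.

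If $\h$ is irrational, such numbers $s$ are dense in $(-\infty,0)$. Since $\mathcal F(a,\cdot)$ is holomorphic on the connected set $\Omega_a$, it follows that $\mathcal F(a,\cdot)=1$ there. The case of rational $\h$ follows from the continuity of $\mathcal C$ and $\Gamma_2$ in $\h$.
\end{proof}

\end{document}
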